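\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\dx}{\partial_x}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Laminated SQG patches:\\ existence uniformly in the number of fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study patch solutions of the surface quasi-geostrophic equation with $2N$ fronts at mutual distance of order $1/N$. The existence times given by the known theory vanish with that distance. We show that if the fronts are analytic with radius $r$, and the layers vary in a H\"older continuous way, then the fronts stay regular and separated for a time proportional to $r$ and independent of $N$. This time is optimal up to a constant, and no such bound holds in $C^\infty$. As a consequence every real analytic solution of the equation is, for a positive time, a weak limit of regular patch solutions taking two fixed values.
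\end{abstract}

\section{Introduction}

The surface quasi-geostrophic equation (SQG) governs the temperature at the boundary of a rapidly rotating stratified fluid \cite{HPGS}, and since \cite{CMT} it has served as a two dimensional model of the 3D Euler equation. On the torus $\T^2$, $\T=\R/2\pi\Z$, it is given by
$$
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\bot\psi=(-\psi_y,\psi_x),\qquad \psi=\Lambda^{-1}\theta=G*\theta,
$$
where $\Lambda=(-\Delta)^{1/2}$ and $\Lambda^{-1}$ annihilates constants. The kernel $G$ is even, it is smooth away from the origin, and near the origin it differs from $(2\pi|z|)^{-1}$ by a smooth function. A bounded $\theta$ is a weak solution with datum $\theta_0$ if
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\T^2}\theta\,(\varphi_t+u\cdot\nabla\varphi)\,dxdydt+\int_{\T^2}\theta_0\,\varphi(\cdot,0)\,dxdy=0
\end{equation}
for all $\varphi\in C^\infty_c(\T^2\times[0,T))$.

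Patches are the weak solutions which are constant between moving curves, called fronts. Our subject is the behaviour of patches with many fronts close to each other. Given an integer $N\geq2$ we put $\ep=\pi/N$ and consider
\begin{equation}\label{patch}
\theta(x,y,t)=\vt_j\quad\mbox{for}\quad Y_j(x,t)<y<Y_{j+1}(x,t),\qquad Y_j(x,t)=j\ep+h_j(x,t).
\end{equation}
The constants $\vt_j$ and the functions $h_j$ are $2N$-periodic in $j\in\Z$. The $j$-th layer has thickness $\ep(1+Dh_j)$, where $Dh_j=(h_{j+1}-h_j)/\ep$, and we call $h$ \emph{ordered} if $1+Dh>0$. The classical patch problem, with two temperatures, corresponds to $\vt_j=\theta^1$ for $j$ even and $\vt_j=\theta^2$ for $j$ odd.

Let $\sigma_j=\vt_j-\vt_{j-1}$ be the jumps, and let $\psi_j[h](x)=\psi(x,Y_j(x))$ be the stream function on the fronts. We have $u\cdot\nabla\varphi=-\mbox{div}(\psi\nabla^\bot\varphi)$ and $\psi\in W^{1,p}$ for all finite $p$, so the divergence theorem gives
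$$
\int_{\T^2}\theta\,u\cdot\nabla\varphi\,dxdy=-\sum_j\sigma_j\int_\T\varphi(x,Y_j)\,\dx\psi_j[h]\,dx .
$$
Sums over fronts are always taken modulo $2N$. Hence \eqref{patch} satisfies \eqref{weak} whenever $h$ is an ordered $C^1$ solution of the contour system
\begin{equation}\label{contour}
\p_th_j=\dx\psi_j[h].
\end{equation}
The derivative of $\psi[h]$ in a direction $z\in C^1$ is
\begin{equation}\label{lin}
(\cL[h]z)_j(x)=\sum_l\sigma_l\int_\T G\big(\al,Y_j(x)-Y_l(x-\al)\big)\big(z_j(x)-z_l(x-\al)\big)\,d\al .
\end{equation}
This is immediate for a mollified kernel, and it follows for $G$ by dominated convergence. Translation invariance gives $\dx\psi[h]=\cL[h]\dx h$, which is the usual form of the contour equation.

The patch problem for SQG goes back to Resnick \cite{Resnick}. Rodrigo \cite{Rodrigo} solved it locally in time for a $C^\infty$ periodic front. Gancedo \cite{FG} obtained existence in Sobolev spaces, and A.~C\'ordoba, D.~C\'ordoba and Gancedo \cite{CCG} proved uniqueness. The regularity has since been lowered to $H^{2+s}$ \cite{GNP} and to $H^2$ \cite{CS}; see also \cite{AA} for graphs. Two fronts were treated by Hunter, Shu and Zhang \cite{HSZ2}. These results depend on the arc-chord constant of the boundary, or on the distance between the fronts, and for \eqref{patch} they give a time of existence which tends to zero with $\ep$. For the less singular models between Euler and SQG, Jeon and Zlato\v{s} \cite{JZ} handle a continuum of regular level sets under a H\"older type condition on $\theta$. Their theory covers neither SQG nor oscillations of order one.

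There is a reason for this degeneration. The equation is invariant under $(x,y,t)\mapsto\lambda(x,y,t)$, so a strip of width $\ep$ is unstable on the time scale $\ep$ \cite{HPGS,HSZ2}. Thin strips and thin gaps are precisely where numerical simulations indicate that singularities form \cite{CFMR,SD}.

We show that analyticity along the fronts holds this instability off for a time of order one. For $0\leq\delta<1$ and a periodic sequence of functions $f=(f_j)$ we define
$$
\|f\|_\delta=\sup|f_j(x)|+\sup\frac{|f_{j+2m}(x+s)-f_j(x)|}{(|s|+\ep|m|)^\delta}.
$$
Only indices of the same parity are compared, so $f_j$ may oscillate by an amount of order one from each layer to the next. For $\delta=0$ this is equivalent to the supremum norm. We put
$$
\|h\|_X=\|h\|_{L^\infty}+\|\dx h\|_\delta+\|Dh\|_\delta,\qquad \|h\|_{X_r}=\sup_{|s|<r}\|h(\cdot+is)\|_X,
$$
where the elements of $X$ are $C^1$ in $x$ and those of $X_r$ are holomorphic in $|\im x|<r$. Finally we set
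$$
L=1\quad\mbox{if }\delta>0,\qquad L=\log N\quad\mbox{if }\delta=0.
$$
The main result of the paper is the following.

\begin{thm}\label{main}
Given $0\leq\delta<1$ and $M\geq1$ there are constants $\tau>0$ and $K$, depending only on $\delta$ and $M$, with the following property. Let $0<r\leq1$ and $N\geq N_0(\delta,M,r)$, and let $\vt$ and $h^0$ be real and satisfy
\begin{equation}\label{hyp}
\|\vt\|_\delta\leq M,\qquad \|h^0\|_{X_r}\leq M,\qquad 1+Dh^0\geq 1/M.
\end{equation}
Then \eqref{contour} has a solution with $h(0)=h^0$ and $h_j\in C([0,T];C^3(\T))\cap C^1([0,T];C^1(\T))$, where
$$
T=\tau r/L .
$$
On that interval it satisfies
\begin{equation}\label{bounds}
1+Dh\geq\frac1{2M},\qquad \|h\|_X+r\|\dx^2h\|_{L^\infty}+r^2\|\dx^3h\|_{L^\infty}\leq K,
\end{equation}
and it is the only ordered solution in $C([0,T];C^2(\T))$ with that datum.
\end{thm}

For $\delta>0$ the time of existence depends neither on the number of fronts nor on their separation. No smallness is required of the jumps or of the slopes. For $\delta=0$ the temperatures form an arbitrary bounded sequence, and the time is still of order $1/\log N$ instead of $1/N$.

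A uniform time of existence allows us to ask what patch solutions converge to. For the porous media equation, limits of two-valued solutions form a large class of subsolutions, described by convex integration \cite{Sz,CCF}. For SQG that route is closed, because weak limits of bounded solutions are again solutions \cite{Resnick,IV}. The convex integration solutions of \cite{Dai}, for instance, lie in $L^p$ for $p<3$. The next theorem shows that the constraint $\theta\in\{\theta^1,\theta^2\}$ is nevertheless lost in the limit, and that this happens along classical solutions of the contour equation.

\begin{thm}\label{limit}
Let $0<\delta<1$, and let $\theta_0$ be a real function on $\T^2$ which extends holomorphically in $x$ to a strip $|\im x|<r$, with $\sup_{|s|<r}\|\theta_0(\cdot+is,\cdot)\|_{C^\delta(\T^2)}<\infty$. Fix $\theta^2<\min\theta_0$ and $\theta^1>\max\theta_0$. Then there are $T>0$ and, for all large $N$, patch solutions $\theta_N$ on $[0,T]$ with the following properties.
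\begin{enumerate}
\item[(i)] $\theta_N$ takes only the values $\theta^1$ and $\theta^2$. Its $2N$ fronts are disjoint graphs, bounded in $C^3$ uniformly in $N$ and $t$.
\item[(ii)] A subsequence of $\theta_N$ converges in $C([0,T];H^{-1/2})$ to a weak solution with datum $\theta_0$, which belongs to $L^\infty([0,T];C^\delta(\T^2))$.
\item[(iii)] If $\theta\in L^\infty([0,T'];H^3)$ is a solution with datum $\theta_0$ and $T'\leq T$, then
$$
\sup_{[0,T']}\|\theta_N-\theta\|_{H^{-1/2}}\leq CN^{-1/2}.
$$
\end{enumerate}
In particular every real analytic solution of SQG is, for a positive time, a weak limit of regular two-valued patch solutions.
\end{thm}

The dependence on $r$ in Theorem \ref{main} is sharp, even for very small perturbations of straight fronts.

\begin{thm}\label{sharp}
Let $\vt_j=1$ for $j$ even and $\vt_j=0$ for $j$ odd. There are universal constants $\tau_*,c>0$ with the following property. Given $K$, $N\geq N_0(K)$ and $N^{-1/2}\leq r\leq1$, there is a real datum with $\|h^0\|_{X_r}\leq e^{-c\sqrt N}$ for which \eqref{contour} has no ordered solution in $C([0,\tau_*r];C^3(\T))$ satisfying $\|\dx^3h\|_{L^\infty}\leq K$.
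\end{thm}

For $r=N^{-1/2}$ these data tend to zero with all their derivatives, while the time $\tau_*r$ also tends to zero. Thus analyticity cannot be replaced by $C^\infty$ bounds. Our results are local in time and concern periodic graphs. They do not decide whether the instability ends in a singularity, nor whether the logarithm is needed when $\delta=0$.

The Cauchy--Kovalevskaya theorem does not apply directly to \eqref{contour}, because at frequencies above $1/\ep$ the equation loses a derivative and a logarithm. For one front, Fefferman and Rodrigo overcame this in \cite{FR1}. We proceed differently and discard those frequencies first.

\begin{prop}\label{approx}
Under the hypotheses of Theorem \ref{main} there are constants $c,C>0$, depending only on $\delta$ and $M$, a number $\g$ with $cr\leq\g\leq r$, and a real $h^a\in C^1([0,cr/L];X_{2\g})$ such that
$$
\|h^a\|_{X_{2\g}}\leq C,\qquad 1+Dh^a\geq\frac3{4M},
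$$
and, for every $j$,
\begin{equation}\label{error}
\|h^a_j(0)-h^0_j\|_{C^3}+\|\p_th^a_j-\dx\psi_j[h^a]\|_{L^\infty}\leq e^{-\g/\ep}.
\end{equation}
\end{prop}

Energy estimates then show that errors are amplified by at most $e^{CLt/\ep}$, and \eqref{error} compensates for this factor up to times of order $r/L$.

The closest earlier result is the construction by Fefferman and Rodrigo \cite{FR2} of analytic almost sharp fronts, whose lifespan is independent of the thickness of a single transition layer. Uniform Cauchy--Kovalevskaya estimates were used for thin vortex layers in \cite{BP} and for discretized vortex sheets in \cite{CL}, and H\"older norms on complex strips come from \cite{SSBF}. Our $L^2$ estimate uses the symmetrization of \cite{CCG}, and treats the logarithm in the spirit of section 4 of that paper. Removing the logarithmic loss at top order by a weight is an idea of \cite{HSZ1,AA}.

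Proposition \ref{approx} is proved in section 2 and Theorem \ref{main} in section 3. Sections 4 and 5 contain the proofs of Theorems \ref{limit} and \ref{sharp}.

\section{Existence of an approximate solution and stream function estimate}

In this section and the next, $C$ and $c$ denote positive constants depending only on $\delta$ and $M$, while $C_r$ may also depend on $r$. The integer $N$ is as large as needed in terms of $\delta$, $M$ and $r$.

We begin by extending $\psi[h]$ to complex $h$. Put $g_j=1+Dh_j$, and for $p=(x,\eta)\in\R^2$ with $j\ep\leq\eta<(j+1)\ep$ define
$$
\Phi(p)=Y_j(x)+(\eta-j\ep)g_j(x),\qquad \mu(p)=\vt_jg_j(x).
$$
With the entire function $H_\ell(\al,\zeta)=(4\pi\ell^2)^{-1}\exp(-(\al^2+\zeta^2)/4\ell^2)$ we set
$$
\Theta_\ell(\bar x,\zeta)=\int_{\R^2}H_\ell\big(\bar x-x,\zeta-\Phi(p)\big)\mu(p)\,dp,\qquad \psi^\ell(p)=\Theta_\ell(x,\Phi(p)),
$$
for $\bar x$ real and $\zeta$ complex. When $h$ is real and ordered, the change of variable $y=\Phi(x,\eta)$ shows that $\Theta_\ell=e^{\ell^2\Delta}\theta$. Since $|\xi|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-\ell^2|\xi|^2}d\ell$, we get
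\begin{equation}\label{psi}
\psi_j[h](x)=\frac2{\sqrt\pi}\int_0^\infty\big(\psi^\ell(x,j\ep)-\bar\mu\big)\,d\ell,
\end{equation}
where $\bar\mu$ is the mean of $\mu$. For complex $h$ we take \eqref{psi} as the definition.

\begin{lemma}\label{stream}
Given $M_1\geq1$ there are $\kappa>0$ and $C$, depending only on $\delta$ and $M_1$, such that the conditions
$$
\|\vt\|_\delta\leq M_1,\qquad \|h\|_X+\ep\|\dx h\|_X\leq M_1,\qquad \re g\geq\frac1{M_1},\qquad |\im\dx h|,\ |\im g|\leq\kappa
$$
imply $\|\psi[h]\|_X\leq CL$.
\end{lemma}

\emph{Proof:} In this proof constants depend on $\delta$ and $M_1$. For functions on $\R^2$ we define $\|\cdot\|_\delta$ as before, using only translations $v\in\R\times2\ep\Z$. The hypotheses give
\begin{equation}\label{Phi}
\|\nabla\Phi\|_\delta+\|\mu\|_\delta+\ep\|\nabla\Phi_x\|_\delta+\ep\|\mu_x\|_\delta\leq C.
\end{equation}
The mean of $\dx h_{j+1}-\dx h_j$ over $[x,x+\ep]$ equals $g_j(x+\ep)-g_j(x)=O(\ep^\delta)$. Hence the bound on $\|h\|_X$ also controls the slopes of fronts of different parity:
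\begin{equation}\label{slopes}
|\dx h_j(x)-\dx h_l(x-\al)|\leq C(|\al|+\ep|j-l|)^\delta\qquad\mbox{for all }j,l.
\end{equation}

For $w=(\al,\beta)$ we write $f'=f(p-w)$ and $f_-=f(p)-f(p-w)$. Integrating horizontally and then vertically, we see that $\Phi_-$ belongs to the convex set
$$
Z(w)=\{a\al+b\beta:\ |a|,|b|\leq M_1+1,\ \re b\geq1/M_1,\ |\im a|,|\im b|\leq\kappa\}.
$$
If $\kappa$ is small, then $\re(\al^2+\zeta^2)\geq c|w|^2$ for $\zeta\in Z(w)$. With $A=2M_1+4$ it follows that, for $k\leq3$,
\begin{equation}\label{gauss}
|\nabla^kH_\ell(\al+\al_1,\zeta+\zeta_1)|\leq C\ell^{-2-k}e^{-c|w|^2/\ell^2}\qquad\mbox{if }\zeta\in Z(w),\ |\al_1|+|\zeta_1|\leq A\ell .
\end{equation}
We split \eqref{psi} as $I_1+I_2+I_3$, according to the ranges $\ell\geq1$, $\ell\leq\ep$ and $\ep\leq\ell\leq1$.

For $I_1$ we use that $\Phi-\eta$ and $\mu$ are periodic. Poisson summation gives
$$
\Theta_\ell(\bar x,\zeta)-\bar\mu=\sum_{\xi\in\Z^2\setminus\{0\}}\frac{e^{-\ell^2|\xi|^2}}{4\pi^2}\int_{\T^2}e^{i\xi_1(\bar x-x)+i\xi_2(\zeta-\Phi(p))}\mu(p)\,dp.
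$$
Since $|\im\Phi|\leq M_1$, this function and its first two derivatives are $O(e^{-\ell^2})$ for $\ell\geq1$ and $|\im\zeta|\leq M_1$. The chain rule yields $\|I_1\|_X\leq C$.

For $I_2$ we write
$$
\psi^\ell=\int H_\ell(\al,\Phi_-)\mu'\,dw,\qquad
\dx\psi^\ell=\int\Big(\p_\zeta H_\ell(\al,\Phi_-)(\Phi_x)_-\,\mu'+H_\ell(\al,\Phi_-)\mu_x'\Big)dw.
$$
By \eqref{Phi}, for fixed $w$ we have $\|\Phi_-\|_\delta\leq C|w|$ and $\|(\Phi_x)_-\|_\delta\leq C|w|/\ep$. Then \eqref{gauss} and the convexity of $Z(w)$ give
$$
\|\p_\zeta^kH_\ell(\al,\Phi_-)\|_\delta\leq C\ell^{-2-k}e^{-c|w|^2/\ell^2},\qquad k=0,1.
$$
Therefore $\|\psi^\ell\|_\delta+\ep\|\dx\psi^\ell\|_\delta\leq C$. The range of integration has length $\ep$, and $\|Df\|_\delta\leq2\|f\|_\delta/\ep$, so $\|I_2\|_X\leq C$.

The main term is $I_3$. Let $U_\ell(p)=(\nabla\Theta_\ell)(x,\Phi(p))$, with components $U^1_\ell$ and $U_\ell^2$. On the fronts we have
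$$
\dx\psi^\ell=U^1_\ell+\dx h_j\,U^2_\ell,\qquad D\psi^\ell=g_j\int_0^1U^2_\ell(x,(j+s)\ep)\,ds .
$$
As $|\psi^\ell|\leq C$, it is enough to prove
\begin{equation}\label{goal}
\Big\|\int_\ep^1U_\ell\,d\ell\Big\|_\delta\leq CL.
\end{equation}
For $\delta=0$ this follows from $|U_\ell|\leq C/\ell$, a consequence of \eqref{gauss}.

For $\delta>0$ we compare with straight periodic layers. Fix $p=(x,\eta)$ with $2m\ep\leq\eta<(2m+2)\ep$, and consider the parameters
$$
a=\dx h_{2m}(x),\qquad b_0=g_{2m}(x),\qquad b_1=g_{2m+1}(x),\qquad \vt_{2m},\qquad\vt_{2m+1}.
$$
Let $\Phi^p$ be the continuous function with $\Phi^p(p)=\Phi(p)$ whose gradient is $(a,b_0)$ on even layers and $(a,b_1)$ on odd layers. Let $\mu^p$ equal $\vt_{2m}b_0$ on even layers and $\vt_{2m+1}b_1$ on odd ones, and let $\Theta^p_\ell$ be built from $\Phi^p$ and $\mu^p$. By \eqref{Phi} and \eqref{slopes},
\begin{equation}\label{frozen}
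|(\mu-\mu^p)(p-w)|\leq C(|w|+\ep)^\delta,\qquad |(\Phi-\Phi^p)(p-w)|\leq C|w|(|w|+\ep)^\delta.
\end{equation}
The increments of $\Phi^p$ also lie in $Z(w)$. So on the convex set $B=\{|\bar x-x|+|\zeta-\Phi(p)|\leq A\ell\}$, estimate \eqref{gauss} gives
\begin{equation}\label{diff}
|\nabla^k(\Theta_\ell-\Theta^p_\ell)|\leq C\ell^{\delta-k},\qquad k=1,2,\quad \ell\geq\ep.
\end{equation}

The function $\Theta_\ell^p$ is explicit. With $\omega=2\pi/(\ep(b_0+b_1))$ and $s_0=b_0/(b_0+b_1)$,
\begin{equation}\label{series}
\Theta^p_\ell(\bar x,\zeta)=\sum_{n\in\Z}c_n\exp\Big(-\ell^2(1+a^2)\omega^2n^2+i\omega n\big(\zeta-\Phi^p(\bar x,2m\ep)\big)\Big),
\end{equation}
where
$$
c_n=\vt_{2m}\int_0^{s_0}e^{-2\pi ins}ds+\vt_{2m+1}\int_{s_0}^1e^{-2\pi ins}ds .
$$
For real parameters this is the heat flow of a periodic step function, and the identity persists by analytic continuation. We have $|c_n|\leq Ce^{C|n|}$ and, if $\kappa$ is small, $\re((1+a^2)\omega^2)\geq c\ep^{-2}$. On $B$ the $n$-th term is thus at most $C\exp(-cn^2\ell^2/\ep^2+C|n|\ell/\ep)$. The term $n=0$ is constant, so that
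\begin{equation}\label{flat}
|\nabla^k\Theta^p_\ell|\leq C\ep^{-k}e^{-c\ell^2/\ep^2}\quad\mbox{on }B,\qquad k=1,2 .
\end{equation}
From \eqref{diff} and \eqref{flat} we get $|U_\ell|\leq C\ell^{\delta-1}+C\ep^{-1}e^{-c\ell^2/\ep^2}$, whose integral over $[\ep,1]$ is bounded.

Now let $v\in\R\times2\ep\Z$. By \eqref{series}, the vector $\nabla\Theta^p_\ell(x,\Phi(p))$ depends on $p$ only through $\eta-2m\ep$ and the five parameters. Differentiating the series shows that it is Lipschitz in the parameters, with constant $C\ep^{-1}e^{-c\ell^2/\ep^2}$. Translation by $v$ preserves $\eta-2m\ep$ and changes the parameters by $O(|v|^\delta)$. Applying \eqref{diff} at $p$ and at $p+v$, we find
\begin{equation}\label{far}
|U_\ell(p+v)-U_\ell(p)|\leq C\ell^{\delta-1}+C|v|^\delta\ep^{-1}e^{-c\ell^2/\ep^2}.
\end{equation}
When $|v|\leq\ell$ we can do better. The three points
$$
Q_0=(x,\Phi(p)),\qquad Q_1=(x+v_1,\Phi(p+v)),\qquad Q_2=(x+v_1,\Phi^p(p+v))
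$$
lie in $B$, and $\nabla\Theta^p_\ell(Q_2)=\nabla\Theta^p_\ell(Q_0)$ by \eqref{series}. Hence
$$
U_\ell(p+v)-U_\ell(p)=\nabla(\Theta_\ell-\Theta^p_\ell)\Big|_{Q_0}^{Q_1}+\nabla\Theta^p_\ell\Big|_{Q_2}^{Q_1}.
$$
Here $|Q_1-Q_0|\leq C|v|$, and $|Q_1-Q_2|\leq C|v|\ell^\delta$ by \eqref{frozen}. The case $k=2$ of \eqref{diff} and \eqref{flat} gives
\begin{equation}\label{near}
|U_\ell(p+v)-U_\ell(p)|\leq C|v|\ell^{\delta-2}.
\end{equation}
Integrating \eqref{far} over $\ell\leq|v|$ and \eqref{near} over $\ell\geq|v|$, we obtain the bound $C|v|^\delta$. This proves \eqref{goal}.\fin

We shall use the abstract Cauchy--Kovalevskaya theorem in the form due to Nishida \cite{Nishida}. Let $X_s$, $0<s<r_0$, be Banach spaces with $X_s\subset X_{s'}$ and $\|\cdot\|_{X_{s'}}\leq\|\cdot\|_{X_s}$ for $s'<s$. Assume that for all $s'<s$ the map $F$ sends the ball $\|u\|_{X_s}<R$ into $X_{s'}$, with
\begin{equation}\label{CK}
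\|F(u)-F(\tilde u)\|_{X_{s'}}\leq\frac{C}{s-s'}\|u-\tilde u\|_{X_s},\qquad \|F(0)\|_{X_s}\leq\frac{C}{r_0-s}.
\end{equation}
Then there is $c>0$, depending only on $C$ and $R$, such that $u_t=F(u)$, $u(0)=0$, has a unique solution which, for each $s$, is $C^1$ with values in that ball for $|t|<c(r_0-s)$.

\medskip
\emph{Proof of Proposition \ref{approx}:} Let $P$ be the Fourier multiplier in $x$ with symbol $\chi(\ep k)$, where $\chi\in C_c^\infty(\R)$ is even, $0\leq\chi\leq1$, and $\chi=1$ on $[-1,1]$. It is a convolution with a rescaled real Schwartz function. Our norms are translation invariant, so there is a universal $C_0\geq2$ with
$$
\|Pf\|_X+\ep\|\dx Pf\|_X\leq C_0\|f\|_X,\qquad \|Pf-f\|_X\leq C_0\ep\|\dx f\|_X.
$$
We take $M_1=C_0(M+1)$, the corresponding $\kappa$ of Lemma \ref{stream}, and
$$
R=\frac{\min\{\kappa,1/(4M)\}}{4C_0},\qquad r_0=\frac{Rr}{2M}.
$$
Cauchy's formula gives $\|\dx f\|_{X_{s'}}\leq\|f\|_{X_s}/(s-s')$. In particular $\|h^0(\cdot+is')-h^0\|_X\leq R$ for $|s'|\leq r_0$. If $\|u\|_{X_s}<2R$ and $|s'|<s\leq r_0$, then
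\begin{equation}\label{close}
\|P(h^0+u)(\cdot+is')-h^0\|_X\leq3C_0R+C_0\ep M/r\leq\min\{\kappa,1/(4M)\}.
\end{equation}
As $h^0$ is real, Lemma \ref{stream} applies to $P(h^0+u)(\cdot+is')$.

The integrands defining \eqref{psi} depend holomorphically on $h$, and the formula commutes with real translations. It follows that $\Psi(u)=\psi[P(h^0+u)]$ is holomorphic in $|\im x|<s$ and that $\|\Psi(u)\|_{X_s}\leq CL$. For the same reason its values, and the difference quotients in its norm, are holomorphic in $u$ along complex lines. Cauchy's inequality then gives
$$
\|\Psi(u)-\Psi(\tilde u)\|_{X_s}\leq CL\|u-\tilde u\|_{X_s}\qquad\mbox{for }\|u\|_{X_s},\|\tilde u\|_{X_s}<R .
$$
Thus $F=L^{-1}\dx\Psi$ satisfies \eqref{CK}. We obtain a solution of $u_t=\dx\Psi(u)$, $u(0)=0$, with $\|u\|_{X_{r_0/2}}<R$ for $0\leq t\leq cr/L$. It is real by uniqueness.

Put $h^a=P(h^0+u)$ and $\g=r_0/4$. Then $\|h^a\|_{X_{2\g}}\leq M_1$, and \eqref{close} gives $1+Dh^a\geq3/(4M)$. Moreover
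$$
h^a(0)-h^0=(P-1)h^0,\qquad \p_th^a-\dx\psi[h^a]=(P-1)\dx\Psi(u).
$$
The Fourier coefficients of $h^0_j$ and $\Psi_j(u)$ are bounded by $CLe^{-2\g|k|}$, and $P-1$ vanishes for $|k|\leq1/\ep$. This proves \eqref{error} for large $N$.\fin

\section{Existence for the laminated patch problem}

In this section all functions are real. We write $\langle z,\tilde z\rangle=\sum_j\int_\T z_j\tilde z_j\,dx$ and $\|z\|^2=\langle z,z\rangle$. Following \cite{CCG}, we abbreviate $f'=f(x-\al)$ and $f_-=f(x)-f(x-\al)$, with $|\al|\leq\pi$.

Suppose that $1+Dh\geq1/(2M)$ and $\|h\|_X\leq K$. Then $(x,\eta)\mapsto(x,\Phi(x,\eta))$ is a bi-Lipschitz map of $\T^2$. Hence the distance between $(x,Y_j(x))$ and $(x-\al,Y_l(x-\al))$ is comparable to $|\al|+d_{jl}$, where $d_{jl}=\ep\,\mbox{dist}(j-l,2N\Z)$, and
\begin{equation}\label{kernel}
|\nabla^kG(\al,Y_j-Y_l')|\leq C_k(|\al|+d_{jl})^{-1-k}.
\end{equation}
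Together with \eqref{slopes}, this gives
\begin{equation}\label{sum}
\sum_{l\neq j}\int|\nabla G(\al,Y_j-Y_l')|\,|\dx Y_j-\dx Y_l'|\,d\al\leq C\sum_{l\neq j}d_{jl}^{\delta-1}\leq\frac{CL}\ep .
\end{equation}
The other fronts transport the $j$-th one through the coefficient
$$
V_j=\sum_{l\neq j}\sigma_lv_{jl},\qquad v_{jl}=\int G(\al,Y_j-Y_l')\,d\al .
$$
By \eqref{kernel} we have $|v_{jl}|\leq C\log N$, and $|v_{j,l+1}-v_{jl}|\leq C\ep/d_{jl}$ when $l,l+1\neq j$. Since $\sigma_l=\vt_l-\vt_{l-1}$, summation by parts gives the first of the bounds
\begin{equation}\label{V}
|V_j|\leq C\log N,\qquad |\dx V_j|\leq CL/\ep .
\end{equation}
The second follows from \eqref{sum}. The constants here and in the next lemma depend also on $K$, which will be fixed in terms of $\delta$ and $M$.

\begin{lemma}\label{low}
Let $|\vt_j|\leq M$, $1+Dh\geq1/(2M)$, $\|h\|_X\leq K$ and $h_j\in C^2$. Then for every $z\in C^1$ and $0<\rho\leq1/2$,
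$$
|\langle\dx z,\cL[h]z\rangle|\leq\frac{CL}\ep\|z\|^2+C\|\dx^2h\|_{L^\infty}\big(|\log\rho|\,\|z\|^2+\rho^2\|\dx z\|^2\big).
$$
\end{lemma}

\emph{Proof:} By \eqref{lin}, the pairing equals $I_1+I_2+I_3$, where
$$
I_1=\sum_j\sigma_j\iint\dx z_j\,G(\al,(Y_j)_-)(z_j)_-\,d\al dx,\qquad I_2=\sum_j\int V_jz_j\dx z_j\,dx,
$$
$$
I_3=-\sum_j\sum_{l\neq j}\sigma_l\iint\dx z_j\,G(\al,Y_j-Y_l')z_l'\,d\al dx.
$$
The kernel in $I_1$ is symmetric in $x$ and $x-\al$. We symmetrize and integrate by parts in $x$, and use \eqref{kernel}, to find
$$
|I_1|=\frac14\Big|\sum_j\sigma_j\iint G_y(\al,(Y_j)_-)(\dx Y_j)_-(z_j)_-^2\Big|\leq C\|\dx^2h\|_{L^\infty}\int\frac{\|z_-\|^2}{|\al|}\,d\al.
$$
Using $\|z_-\|\leq|\al|\|\dx z\|$ for $|\al|\leq\rho$ and $\|z_-\|\leq2\|z\|$ otherwise, we get
\begin{equation}\label{I1}
|I_1|\leq C\|\dx^2h\|_{L^\infty}\big(|\log\rho|\,\|z\|^2+\rho^2\|\dx z\|^2\big).
\end{equation}
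Integration by parts and \eqref{V} give $|I_2|\leq CL\ep^{-1}\|z\|^2$.

For the last term put $Q_j(x)=(x,Y_j(x))$. Integration by parts yields
$$
I_3=\sum_j\int z_j\,(1,\dx Y_j)\cdot(\mathcal Tz)_j\,dx,\qquad (\mathcal Tz)_j(x)=\sum_{l\neq j}\int\nabla G\big(Q_j(x)-Q_l(\bar x)\big)\sigma_lz_l(\bar x)\,d\bar x.
$$
We claim that $\|\mathcal Tz\|\leq C\ep^{-1}\|z\|$. Taking absolute values would lose a factor $\log N$, so we split $G=G^\sharp+G^\flat$ into the contributions of $\ell\leq\ep$ and $\ell\geq\ep$ to the heat kernel representation. These satisfy
$$
|\nabla G^\sharp(Q)|\leq C|Q|^{-2}e^{-c|Q|^2/\ep^2},\qquad|\nabla G^\flat(Q)|\leq C(|Q|+\ep)^{-2}.
$$
By Schur's test, the part of $\mathcal T$ coming from $G^\sharp$ has norm at most $C/\ep$. In the part coming from $G^\flat$, the missing term $l=j$ can be added at the same cost.

The symbol of $G^\flat$ is at most $|\xi|^{-1}e^{-\ep^2|\xi|^2}$. Hence convolution with $\nabla G^\flat$ factors as $e^{\ep^2\Delta/4}\,m\,e^{\ep^2\Delta/4}$, where $m$ is a Fourier multiplier bounded by $1$. The completed sum is therefore $EmE^*(\sigma z)$, where
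$$
(Ef)_j(x)=(e^{\ep^2\Delta/4}f)(Q_j(x)),\qquad f\in L^2(\T^2).
$$
The kernel of $E$ is positive. Its integral over $\T^2$ is $1$, and its integral over all the fronts is at most $C/\ep$. Schur's test gives $\|E\|^2\leq C/\ep$, and the claim follows.\fin

At the highest order we cannot afford the logarithm in \eqref{I1}. It comes from the action of each front on itself,
$$
S(Y)=\int G(\al,Y_-)\,(\dx Y)_-\,d\al,
$$
and the following weight removes it.

\begin{lemma}\label{high}
Let $Y\in C^\infty(\T)$, $w=\dx^4Y$ and $a=(1+(\dx Y)^2)^{-1/2}$. Then
$$
\Big|\int a^9\,w\,\dx^4S(Y)\,dx\Big|\leq C'(1+\|w\|_{L^2}^2),\qquad \|\dx S(Y)\|_{L^\infty}\leq C',
$$
where $C'$ depends only on a bound for $\|\dx Y\|_{C^2}$.
\end{lemma}

\emph{Proof:} Put $q=\dx Y$ and $m=a^9$. We write the kernel as
$$
k(x,\al)=G(\al,Y_-)=|\al|^{-1}\Gamma(\al,Y_-/\al),\qquad \Gamma(\al,s)=|\al|G(\al,\al s).
$$
For bounded $s$, the function $\Gamma$ and its derivatives in $s$ are bounded and Lipschitz in $\al$, and $2\pi\Gamma(0,s)=(1+s^2)^{-1/2}$. Derivatives in $x$ are taken at fixed $\al$. We obtain
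\begin{equation}\label{k}
k=\frac{a}{2\pi|\al|}+O(1),\qquad k_x=\frac{\Gamma_s}{|\al|}\frac{q_-}{\al}=\frac{a_x}{2\pi|\al|}+O(1).
\end{equation}
The bound for $\dx S=\int(k\,(q_x)_-+k_xq_-)\,d\al$ follows. Next,
$$
\dx^4S=\int\Big(k\,(w_x)_-+4k_xw_-+6\dx^2k\,(q_{xx})_-+4\dx^3k\,(q_x)_-+\dx^4k\,q_-\Big)d\al .
$$
The function $\dx^i(Y_-/\al)$ is an average of translates of $\dx^{i+1}Y$. So it is bounded for $i\leq2$, and for $i=3$ its $L^2$ norm is at most $\|w\|_{L^2}$. Thus the third and fourth terms are bounded in $L^2$ by $C'(1+\|w\|_{L^2})$. So is the fifth, except for the part in which all four derivatives fall on one factor $Y_-/\al$. That part equals
$$
\frac{\Gamma_s}{|\al|}\frac{w_-}\al\,q_-=k_xw_- .
$$
It remains to estimate $J_1+J_2$, where
$$
J_1=\iint mw\,k\,(w_x)_-\,d\al dx,\qquad J_2=5\iint mw\,k_xw_-\,d\al dx.
$$
We denote by $l.o.t.$ any quantity bounded by $C'\|w\|^2_{L^2}$, and we set
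$$
J=\iint a^9a_x\frac{w_-^2}{2\pi|\al|}\,d\al dx .
$$
The function $a^9a_x$ is Lipschitz, so \eqref{k} and symmetrization give $J_2=\frac52J+l.o.t.$

Symmetrizing $J_1$ and using $(mw)_-=mw_-+m_-w'$, we get $J_1=J_{1,1}+J_{1,2}$, with
$$
J_{1,1}=-\frac14\iint(km)_x\,w_-^2,\qquad J_{1,2}=\frac12\iint n\,w'(w_x-w_x'),\qquad n=k\,m_- .
$$
By \eqref{k}, $(km)_x=10a^9a_x/(2\pi|\al|)+O(1)$. Hence $J_{1,1}=-\frac52J+l.o.t.$, and this cancels $J_2$.

The kernel $n=\mbox{sign}(\al)\,\Gamma\,m_-/\al$ is bounded and periodic in $\al$, and $n_x$ and $n_\al$ are bounded for $\al\neq0$. Integration by parts in $x$, together with $w_x'=-\p_\al w'$, gives
$$
J_{1,2}=\frac14\iint n_x\,(w')^2-\frac12\iint n_x\,ww'+\frac12\iint n\,w\,\p_\al w' .
$$
In the last integral we integrate by parts in $\al$. The jump of $n$ at $\al=0$ contributes the integral of $w^2$ against a bounded function. Therefore $J_{1,2}=l.o.t.$\fin

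\emph{Proof of Theorem \ref{main}:} Let $h^a$ be given by Proposition \ref{approx}. By Cauchy's estimates we can fix $K=K(\delta,M)$ so that $h^a$ satisfies the second bound in \eqref{bounds} with $K-1$ in place of $K$. For $0<\nu\leq e^{-\g/\ep}$ we consider
\begin{equation}\label{visc}
\p_th=\dx\psi[h]+\nu\dx^2h,\qquad h(0)=h^0 .
\end{equation}
The nonlinear term can be written as
\begin{equation}\label{split}
\dx\psi_j[h]=\sigma_jS(Y_j)+B_j,\qquad B_j=b_j(x,Y_j,\dx Y_j),
\end{equation}
$$
b_j(x,y,q)=\sum_{l\neq j}\sigma_l\int G\big(x-\bar x,y-Y_l(\bar x)\big)\big(q-\dx Y_l(\bar x)\big)\,d\bar x .
$$
The function $b_j$ is smooth near the $j$-th front. From this and from the form of $k$ in Lemma \ref{high}, the map $h\mapsto\dx\psi[h]$ is locally Lipschitz from ordered configurations in $C^{s+3/2}$ to $C^s$, for every $s\geq0$. So \eqref{visc} is a semilinear parabolic system. It has a smooth solution, which continues as long as the fronts stay separated and bounded in $C^3$.

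Put $z=h-h^a$, and consider an interval $[0,t_*]$, with $t_*\leq\min\{1,cr/L\}$, on which
\begin{equation}\label{boot}
\max_j\|z_j\|_{C^3}\leq\ep^2 .
\end{equation}
By \eqref{error}, this holds strictly at $t=0$. It implies $\|z\|_X\leq C\ep^{1-\delta}$, so all the configurations $h^a+sz$, $0\leq s\leq1$, satisfy \eqref{bounds}.

The difference solves
$$
\p_tz=\dx\int_0^1\cL[h^a+sz]z\,ds+\nu\dx^2z+f,\qquad\|f\|_{L^\infty}\leq C_re^{-\g/\ep}.
$$
We apply Lemma \ref{low} with $\rho=e^{-\g/\ep}$. Since $(K/r)|\log\rho|\leq K/\ep$, we find
\begin{equation}\label{L2}
\frac d{dt}\|z\|^2\leq\frac{C_1L}\ep\|z\|^2+C_rNe^{-2\g/\ep},
\end{equation}
where $C_1$ depends only on $\delta$ and $M$.

Next we fix $j$ and estimate $\mathcal E=\int mw^2dx$, with $w=\dx^4Y_j$ and $m=(1+(\dx Y_j)^2)^{-9/2}$. Note that $c\leq m\leq1$. The function $b_j$ is affine in $q$. On the front we have $\p_qb_j=V_j$, and $|\p_xb_j|+|\p_yb_j|\leq CL/\ep$ by \eqref{sum}. By \eqref{kernel}, its derivatives of order at most four are $O(\ep^{-6})$ there. The chain rule and \eqref{V} give
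$$
\dx^4B_j=V_jw_x+(4\dx V_j+\p_yb_j)w+O(C_r\ep^{-6}),\qquad |\dx B_j|\leq\frac{CL}\ep+C_r\log N .
$$
Integrating by parts in the first term, we obtain
$$
\Big|\int mw\,\dx^4B_j\,dx\Big|\leq\Big(\frac{CL}\ep+C_r\log N\Big)\mathcal E+C_r\ep^{-12}.
$$
By \eqref{visc}, \eqref{split} and Lemma \ref{high}, $|m_t|\leq C|\p_t\dx Y_j|\leq CL/\ep+C_r\log N$. The viscous term contributes
$$
-2\nu\int mw_x^2\,dx+\nu\int m_{xx}w^2\,dx\leq C_r\mathcal E,
$$
and Lemma \ref{high} bounds the contribution of $S(Y_j)$ by $C_r(1+\mathcal E)$. For large $N$ we have $C_r\log N\leq1/\ep$. After enlarging $C_1$ we conclude that
\begin{equation}\label{H4}
\frac{d\mathcal E}{dt}\leq\frac{C_1L}\ep\,\mathcal E+C_r\ep^{-12}.
\end{equation}

We have $\mathcal E(0)\leq C_r$. Gronwall's lemma applied to \eqref{L2} and \eqref{H4} gives
$$
\|z_j\|_{L^2}\leq C_r\ep^{-6}e^{(C_1Lt/2-\g)/\ep},\qquad\|z_j\|_{H^4}\leq C_r\ep^{-6}e^{C_1Lt/(2\ep)}.
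$$
For $t\leq\g/(8C_1L)$, interpolation yields
$$
\|z_j\|_{C^3}\leq C\|z_j\|_{L^2}^{1/8}\|z_j\|_{H^4}^{7/8}\leq C_r\ep^{-6}e^{-\g/(16\ep)}\leq\ep^2/2 .
$$
This improves \eqref{boot}. Since $\g\geq cr$, there is $\tau=\tau(\delta,M)$ such that the solution of \eqref{visc} exists and satisfies \eqref{boot} and \eqref{bounds} on $[0,T]$, $T=\tau r/L$, for all the values of $\nu$ considered.

For fixed $N$ these solutions are bounded in $L^\infty([0,T];H^4)$, and their time derivatives are bounded in $C^1$. Along a sequence $\nu\to0$ they converge in $C([0,T];C^3)$. The limit solves \eqref{contour} and satisfies \eqref{bounds}, and the equation shows that it belongs to $C^1([0,T];C^1)$.

Finally let $z$ be the difference of two ordered solutions in $C([0,T];C^2)$ with the same datum. Their convex combinations are uniformly ordered, so Lemma \ref{low} applies with $\delta=0$ and with constants depending on the two solutions and on $N$. For all $\rho\leq1/2$ we get
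$$
\frac d{dt}\|z\|^2\leq C'\big(|\log\rho|\,\|z\|^2+\rho^2\big),\qquad\mbox{hence}\qquad\|z\|^2\leq C't\rho^{2-C't}.
$$
Letting $\rho\to0$ gives $z=0$ for $t\leq1/C'$, and finitely many repetitions cover $[0,T]$.\fin

\section{Weak limits of patch solutions}

We shall use a well known commutator bound, which underlies the existence theorem of \cite{Resnick}. If $v$ is divergence free and $\phi\in H^1(\T^2)$, then
\begin{equation}\label{comm}
\Big|\int\Lambda\phi\;v\cdot\nabla\phi\Big|\leq C\|\widehat{\nabla v}\|_{l^1}\|\Lambda^{1/2}\phi\|_{L^2}^2\leq C\|v\|_{H^3}\|\Lambda^{1/2}\phi\|_{L^2}^2 .
\end{equation}
Indeed, $v\cdot\nabla$ is antisymmetric, so the integral is a constant multiple of
$$
\sum_{\xi,\zeta}(|\xi|-|\zeta|)\big(\hat v(\xi-\zeta)\cdot\zeta\big)\hat\phi(\zeta)\overline{\hat\phi(\xi)}.
$$
Since $\hat v(\xi-\zeta)\cdot\zeta=\hat v(\xi-\zeta)\cdot\xi$, that factor is at most $|\hat v(\xi-\zeta)||\xi|^{1/2}|\zeta|^{1/2}$. Young's inequality then gives \eqref{comm}.

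\medskip
\emph{Proof of Theorem \ref{limit}:} We may assume $r\leq1$. The function $f=(\theta_0-\theta^2)/(\theta^1-\theta^2)$ takes values in a compact subset of $(0,1)$. We choose
$$
\vt_{2m}=\theta^1,\qquad\vt_{2m+1}=\theta^2,\qquad h^0_{2m}=0,\qquad h^0_{2m+1}(x)=\ep\big(2f(x,2m\ep)-1\big).
$$
Then $1+Dh^0$ equals $2f(x,2m\ep)$ on the layer $2m$ and $2-2f(x,2m\ep)$ on the next one. So \eqref{hyp} holds with radius $r/2$ and with $M$ independent of $N$. Theorem \ref{main} provides solutions $\theta_N$ on a fixed interval $[0,T]$, and this proves (i).

The mean of $\theta_N(x,\cdot,0)$ over $[2m\ep,(2m+2)\ep]$ is $\theta_0(x,2m\ep)$, so $\theta_N(0)$ converges weakly to $\theta_0$. The sequence $\theta_N$ is bounded in $L^\infty$, and by \eqref{weak} $\p_t\theta_N$ is bounded in $H^{-1}$. Hence a subsequence converges in $C([0,T];H^{-1/2})$ to a bounded function $\bar\theta$. The nonlinear term in \eqref{weak} equals $-\int\Lambda\psi\,\nabla^\bot\varphi\cdot\nabla\psi$. By \eqref{comm} and polarization it is continuous under this convergence. Thus $\bar\theta$ is a weak solution with datum $\theta_0$.

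To see that $\bar\theta$ is H\"older continuous, fix $t$ and use \eqref{bounds}. Along a further subsequence the maps $(x,\eta)\mapsto(x,\Phi_N)$ converge uniformly to a bi-Lipschitz map $(x,\eta)\mapsto(x,\Phi)$. Likewise the even and odd values of $1+Dh_j(x)$, as functions of $(x,j\ep)$, converge uniformly to functions $b_0,b_1\geq1/(2M)$ of class $C^\delta$. We pass to the limit in
$$
\int\theta_N\varphi\,dxdy=\int\varphi(x,\Phi_N)\mu_N\,dxd\eta .
$$
The weak limits of $\p_\eta\Phi_N$ and $\mu_N$ are $(b_0+b_1)/2$ and $(\theta^1b_0+\theta^2b_1)/2$. Therefore
$$
\bar\theta(x,\Phi(x,\eta),t)=\frac{\theta^1b_0+\theta^2b_1}{b_0+b_1}(x,\eta).
$$
All the bounds are uniform in $t$, and (ii) follows.

For (iii), let $u$ and $u_N$ be the velocities of $\theta$ and $\theta_N$, and put $\varrho=\theta_N-\theta$ and $\phi=\Lambda^{-1}\varrho$. Then $u_N=u+\nabla^\bot\phi$ and $\p_t\varrho=-\mbox{div}(\varrho u_N+\theta\nabla^\bot\phi)$. We may test this equation with $\phi\in L^\infty([0,T'];H^1)$. Since $\nabla^\bot\phi\cdot\nabla\phi=0$, estimate \eqref{comm} gives
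$$
\frac12\frac d{dt}\|\Lambda^{1/2}\phi\|_{L^2}^2=\int\Lambda\phi\;u\cdot\nabla\phi\leq C\|\theta\|_{H^3}\|\Lambda^{1/2}\phi\|^2_{L^2}.
$$
The mean of $\varrho$ is conserved, so $\|\varrho(t)\|_{H^{-1/2}}\leq C\|\varrho(0)\|_{H^{-1/2}}$. In the present case $\theta_0$ is Lipschitz, so the means of $\varrho(0)$ over the vertical intervals above are $O(\ep)$. Poincar\'e's inequality on those intervals gives $\|\varrho(0)\|_{H^{-1}}\leq C\ep$. Interpolation with $L^2$ yields $\|\varrho(0)\|_{H^{-1/2}}\leq C\ep^{1/2}$.\fin

\section{Optimality of the time of existence}

In this section $\sigma_j=(-1)^j$. We first compute $\cL[0]$ on perturbations $z_j=(a+(-1)^jb)e^{ikx}$, $k\neq0$. We insert the Fourier series of $G$ in \eqref{lin}, with $G$ regularized by the heat kernel, and sum in $l$. Only vertical frequencies which are multiples of $N$ survive. With $s=|k|/N$, the result is
\begin{equation}\label{symbol}
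(\cL[0]z)_j=\big(B(s)\,b+(-1)^jA(s)\,a\big)e^{ikx},\qquad B=A-W,
\end{equation}
where
$$
A(s)=\frac1\pi\sum_{m\ \rm odd}\Big(\frac1{|m|}-\frac1{\sqrt{s^2+m^2}}\Big),
$$
$$
W(s)=\frac1\pi\sum_{m\in\Z}\frac{(-1)^m}{\sqrt{s^2+m^2}}=\frac2\pi\int_0^\infty e^{-\ell^2s^2}\sum_{n\ \rm odd}e^{-\pi^2n^2/4\ell^2}\,\frac{d\ell}\ell .
$$
The last equality is Poisson summation. The function $A$ is positive and increasing, with $A(0)=0$. The function $W$ is decreasing, tends to $+\infty$ at the origin, and decays exponentially. Hence $B$ is strictly increasing and has a single zero $s_*>0$. The modes with $s<s_*$ grow at the rate $|k|\sqrt{A|B|}$.

\medskip
\emph{Proof of Theorem \ref{sharp}:} Let $k$ be the integer part of $3s_*N/4$, and write $A_n=A(|n|k/N)$ and $B_n=B(|n|k/N)$. For large $N$ there are universal constants such that $A_1\geq c$, $B_1\leq-c$ and
\begin{equation}\label{AB}
c\leq B_n/A_n\leq1,\qquad 1-B_n/A_n\leq Ce^{-c|n|}\qquad\mbox{for }|n|\geq2.
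\end{equation}
We take
$$
h^0_j=\rho\big(\cos kx-(-1)^j\sin kx\big),\qquad\rho=e^{-2rk}.
$$
Then $\|h^0\|_{X_r}\leq CN^2e^{-rk}\leq e^{-c\sqrt N}$.

Suppose that $h$ is an ordered solution in $C([0,T];C^3)$ with $\|\dx^3h\|_{L^\infty}\leq K$. By the uniqueness proved in section 3, it is $2$-periodic in $j$ and $2\pi/k$-periodic in $x$. By \eqref{contour}, each $h_j$ has mean zero. Consequently
\begin{equation}\label{tiny}
\|\dx^ih\|_{L^\infty}\leq C_K\ep^{3-i},\quad0\leq i\leq3,\qquad\mbox{and}\qquad h_j=\sum_{n\neq0}\big(a_n+(-1)^jb_n\big)e^{inkx}.
$$
From now on we divide the pairing $\langle\cdot,\cdot\rangle$ by $4\pi N$, so that $\|h\|^2=\sum(|a_n|^2+|b_n|^2)$. Consider the quadratic form
$$
\mathcal Q=\sum_{|n|=1}\re(-in\,b_n\bar a_n)-\sum_{|n|\geq2}\Big(|a_n|^2+\frac{B_n}{A_n}|b_n|^2\Big).
$$
We have $\mathcal Q\leq\|h\|^2$ and $\mathcal Q(0)=\rho^2/2$. By \eqref{AB} we can write $\mathcal Q=\langle\cM h,h\rangle-\|h\|^2$, where $\cM$ is a symmetric Fourier multiplier with $\|\dx^i\cM h\|\leq C\ep^{-i}\|h\|$ for $i\leq2$.

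The equation reads
$$
\p_th=\dx\cL[0]h+\dx\cR h,\qquad\cR=\int_0^1\big(\cL[sh]-\cL[0]\big)\,ds .
$$
By \eqref{symbol}, its linear part is $\dot a_n=inkB_nb_n$, $\dot b_n=inkA_na_n$. This part conserves each term of the second sum in $\mathcal Q$. Therefore
\begin{equation}\label{Q}
\frac{d\mathcal Q}{dt}=k\sum_{|n|=1}\big(A_1|a_n|^2+|B_1||b_n|^2\big)+2\langle\dx h,\cR h\rangle-2\langle\dx\cM h,\cR h\rangle .
\end{equation}
When $\mathcal Q>0$, the modes $|n|=1$ carry a fixed fraction of $\|h\|^2$. The first term is then at least $c_*k\|h\|^2$, with $c_*$ universal.

We turn to the two remainders. By \eqref{tiny}, $|h_j-h_l'|\leq C_K\ep^2(|\al|+d_{jl})$. So the kernels $\nabla^iG$ of the configuration $sh$ differ from those of the straight one by at most
\begin{equation}\label{pert}
C_K\ep^2(|\al|+d_{jl})^{-1-i},\qquad i=0,1 .
\end{equation}
We decompose $\langle\dx h,\cR h\rangle$ as in Lemma \ref{low}. For straight fronts $I_1=I_2=0$. For the configuration $sh$, the term $I_1$ is bounded by \eqref{I1}, in which $\|\dx^2h\|_{L^\infty}|\log\rho|\leq C_K\ep k\leq C_K$. The term $I_2$ is controlled by
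$$
|\dx V_j|\leq C_K\ep^2\sum_{l\neq j}d_{jl}^{-1}\leq C_K\ep\log N .
$$
By \eqref{tiny} and \eqref{pert}, the difference of the two terms $I_3$ has a kernel bounded by $C_K\ep^2(|\al|+d_{jl})^{-2}$. By Schur's test it is at most $C_K\ep\log N\,\|h\|^2$. Altogether,
$$
|\langle\dx h,\cR h\rangle|\leq C_K\big(\|h\|^2+\rho^2\big).
$$
For the other remainder, \eqref{pert} and Schur's test show that the terms $l\neq j$ of $\cR$ define an operator of norm at most $C_K\ep$. The term $l=j$ is symmetric, and it maps a function $z$ to one of norm at most $C_K\ep^2\|\dx z\|$. Hence
$$
|\langle\dx\cM h,\cR h\rangle|\leq C_K\big(\ep\|\dx\cM h\|+\ep^2\|\dx^2\cM h\|\big)\|h\|\leq C_K\|h\|^2 .
$$

As long as $\mathcal Q\geq\rho^2/4$ we have $\rho^2\leq4\|h\|^2$. For $N\geq N_0(K)$, identity \eqref{Q} then gives
$$
\frac{d\mathcal Q}{dt}\geq(c_*k-C_K)\|h\|^2\geq\frac{c_*k}2\,\mathcal Q .
$$
So $\mathcal Q$ increases, and $\mathcal Q(t)\geq\frac12e^{(c_*t/2-4r)k}$ on $[0,T]$. If $T=8r/c_*$, we obtain $\|h(T)\|^2\geq1/2$, which contradicts \eqref{tiny}. The theorem follows with $\tau_*=8/c_*$.\fin

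\end{document}
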